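\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theo}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\rk}{\operatorname{rk}}

\title{Minimal multisections of simply connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how small a multisection can be. Replacing $1$--handles with $r$--handles in the definition of Ben Aribi, Courte, Golla and Moussard gives the multisections of index $r$. For $r\geq2$, we compute the minimal genus of every closed $(r-1)$--connected manifold of dimension greater than $2r$ from its homology, and we prove that every multisection of larger genus is stabilized. The case $r=2$ covers all simply connected manifolds of dimension at least $5$. For the usual multisections, of index $1$, we prove that the same formula gives the genus of all simply connected $5$--manifolds, and of all simply connected spin $6$--manifolds with $H^3=0$ and $b_2\geq2$. In particular, the multisection genus is not additive under connected sum.
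\medskip

\noindent
\textsc{2020 MSC Class:} 57Q99, 57K50, 57R65.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The multisections of Ben Aribi, Courte, Golla and Moussard \cite{BCGM} extend Heegaard splittings and Gay--Kirby trisections \cite{GK} to all dimensions. A closed manifold is cut into $1$--handlebodies, whose partial intersections are again $1$--handlebodies and whose total intersection is a surface. Moussard \cite{Mou} constructed multisections of explicit genus for surface bundles and for bundles over the circle. Courte, Moussard, Ren and Zhou \cite{CMRZ} then proved that multisections always exist. It remains to understand how small they can be, and what their minimal genus measures.

For handle decompositions, this was settled by Smale \cite{Smale}: a simply connected manifold of large dimension needs no more handles than its homology imposes. We prove theorems of this kind for multisections. The difficulty is that all the intersections must be simplified at once, including those of small dimension.

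We place the problem in a family. In a multisection of {\em index $r$}, the handlebodies are made of one $0$--handle and $r$--handles, and the central manifold has dimension $2r$. Its {\em genus} is half the middle Betti number of this central manifold. Index $1$ is the notion of \cite{BCGM}. For a closed $(r-1)$--connected manifold $W$ of dimension $d>2r$, let $b_k$ be the rank of $H_k(W)$ and $t_k$ the minimal number of generators of its torsion subgroup, and set
$$\gamma_r(W)=\frac12\sum_{k=r}^{d-r}\binom{d-2r}{k-r}b_k+\frac12\sum_{k=r}^{d-r-1}\binom{d-2r+1}{k-r+1}t_k .$$
This is a lower bound for the genus (Proposition~\ref{prop:count}). From index $2$ on, there is no other obstruction, either to the existence of a small multisection or to the simplification of a given one.

\begin{theo}[Theorem~\ref{th:main}]
Let $r\geq2$ and let $W$ be a closed $(r-1)$--connected manifold of dimension $d>2r$. The minimal genus of a multisection of index $r$ of $W$ is $\gamma_r(W)$. Moreover, every multisection of index $r$ of $W$ is obtained by stabilizations from one of genus $\gamma_r(W)$.
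\end{theo}

For spheres, this is the analogue of Waldhausen's theorem \cite{Wald}. It also implies that the simply connected manifolds of a given dimension and of bounded homology are all assembled from finitely many manifolds with corners (Corollary~\ref{cor:finite}).

The case of two pieces, $d=2r+1$, goes back to Smale \cite{Smale} and Barden \cite{Barden}. In general, our decompositions are fillings in the sense of Singhof \cite{Singhof}. Bounds on the {\em indices} of the handles in a filling were studied in \cite{CMRZ}, and the optimal non-decreasing ones were found by Sadykov \cite{Sadykov}. We start from Sadykov's theorem and control the {\em number} of handles.

The proof does not apply in index $1$, because algebraically dual curves on a surface need not be geometrically dual. There we use explicit constructions, which start from Moussard's multisections of sphere bundles. Denote by $g(W)$ the usual multisection genus, and by $\rk H_2(W)$ the minimal number of generators of $H_2(W)$.

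\begin{theo}[Theorem~\ref{th:five}]
Every closed simply connected $5$--manifold satisfies $g(W)=\gamma_1(W)=3\rk H_2(W)$.
\end{theo}

\begin{theo}[Theorem~\ref{th:six}]
Every closed simply connected spin $6$--manifold with $H^3(W;\Z)=0$ and $b_2\geq2$ satisfies $g(W)=\gamma_1(W)=4b_2$.
\end{theo}

In dimension $3$, the equality $g=\gamma_1$ for simply connected manifolds is the Poincar\'e conjecture. In dimension $4$ it reads $g=b_2$, and it is tied to the question whether trisection genus is additive, see \cite{CT,LM}. In dimension $5$, the equality holds and additivity fails: connected sums of arbitrarily many manifolds of genus $6$ can have genus $6$ (Corollary~\ref{cor:add}). We do not prove $g=\gamma_1$ for the remaining simply connected $6$--manifolds, or in dimension $7$ and higher; in those cases our exact results concern index at least $2$ only.

Manifolds and maps are PL, manifolds are oriented, and homology has integer coefficients. We use freely the basic results of \cite{RS}, and the equivalence of the PL and smooth classifications up to dimension $6$.

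\section{Multisections and their genus}
\label{sec:defs}

Write $[n]=\{1,\dots,n\}$ and $S^c=[n]\setminus S$. A {\em filling} of a closed $d$--manifold is a decomposition $W=\cup_{i=1}^nW_i$ into compact $d$--manifolds with the following local form: near a point lying in exactly $j$ pieces, it is the product of $\R^{d-j+1}$ with the decomposition of a $(j-1)$--simplex into the cones on its facets. The {\em strata} $W_I=\cap_{i\in I}W_i$ are manifolds with product neighborhoods, and $\partial W_I=\cup_{J\supsetneq I}W_J$, see \cite{BCGM,Sadykov}.

A {\em handlebody of index $r$} is a manifold of dimension greater than $2r$ obtained by attaching $r$--handles to a ball. A {\em multisection of index $r$} is a filling with $n=d-2r+1\geq2$ pieces such that $W_I$ is a handlebody of index $r$ for $\emptyset\neq I\subsetneq[n]$. It will be convenient to label the strata by complements:
$$Y_T=W_{T^c}\qquad(T\subsetneq[n]).$$
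Thus $Y_T$ has dimension $2r+|T|$. The {\em center} $X=Y_\emptyset$ is an $(r-1)$--connected $2r$--manifold, which bounds each handlebody $Y_i$. The group $\Lambda=H_r(X)$ has rank $2g$, where $g$ is the {\em genus}, and $L_i=\ker\big(\Lambda\to H_r(Y_i)\big)$ is a Lagrangian for the intersection form. We set $L_S=\cap_{i\in S}L_i$. The manifold $W$ is obtained from $X$ by attaching cells of dimension greater than $r$, so it is $(r-1)$--connected.

Inserting collars gives a useful model. For $t\in[0,1]^n$, let $T(t)=\{i\mid t_i=1\}$, and set
\begin{equation}\label{eq:collar}
\widehat W=\big\{(y,t)\in W\times[0,1]^n\ \big|\ \min_it_i=0,\ y\in Y_{T(t)}\big\}.
\end{equation}
The stratum $\widehat Y_T$, defined by $t_i=0$ for $i\notin T$, is $Y_T$ with an external collar. By induction on the strata, $\widehat W$ is homeomorphic to $W$ as a multisected manifold.

For $\emptyset\neq S\subsetneq[n]$, a {\em reducing pair of type $S$} is a pair $(x,y)\in L_S\times L_{S^c}$ with $x\cdot y=1$. The inequality in the next statement is in the spirit of the bound of \cite{CT} for trisections and of the homology computation of \cite{BCGM}. What we mainly need is the criterion for equality.

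\begin{proposition}\label{prop:count}
Let $r\geq1$. The genus of a multisection of index $r$ of $W$ satisfies $g\geq\gamma_r(W)$. If there is no reducing pair, then $g=\gamma_r(W)$.
\end{proposition}

\begin{proof}
Fix $\emptyset\neq S\subsetneq[n]$. Set $s=|S|$, $q=s+r-1$, $N_S=\cup_{i\in S}W_i$ and $V=\partial N_S=\partial N_{S^c}$. The manifold $N_{S^c}$ is obtained from $V$ by adding the stratum $Y_S$, of dimension $2r+s$, and then strata of larger dimension. A handlebody of index $r$ and dimension $m$ has no homology relative to its boundary below degree $m-r$. Hence
\begin{equation}\label{eq:rel}
\begin{gathered}
H_k(N_{S^c},V)=0\ \text{ for }k\leq q,\\
H_{q+1}(Y_S,\partial Y_S)\to H_{q+1}(N_{S^c},V)\ \text{ is onto.}
\end{gathered}
\end{equation}
By excision, $H_k(N_S)\to H_k(W)$ is bijective for $k<q$ and onto for $k=q$. Applying \eqref{eq:rel} to $S^c$ and using duality, we get $H^k(N_S)=0$ for $k>q$. So $H_q(N_S)$ is free, and its rank is $b_q+e_S$ with $e_S\geq t_q$. Thus
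$$\chi(N_S)=\sum_{k\leq q}(-1)^kb_k+(-1)^qe_S .$$
We insert this in the inclusion--exclusion formula $\chi(X)=\sum_{S\neq\emptyset}(-1)^{|S|-1}\chi(N_S)$, where $N_{[n]}=W$. Since $\chi(X)=2+(-1)^r2g$ and $\sum_{s=a}^n(-1)^{s-1}\binom ns=(-1)^{a-1}\binom{n-1}{a-1}$, we find
$$2g=\sum_{k=r}^{d-r}\binom{n-1}{k-r}b_k+\sum_{\emptyset\neq S\subsetneq[n]}e_S .$$
This proves the inequality. It remains to see that $e_S=t_q$ when there is no reducing pair of type $S$.

In this case, the Smith normal form of the pairing $L_S\times L_{S^c}\to\Z$ shows that all its values are divisible by some prime $p$. Let $K$ be the kernel of $H_q(N_S)\to H_q(W)$. By \eqref{eq:rel}, an element of $K$ is represented by a cycle in $\partial Y_S$, Poincar\'e dual to the restriction of a class $\xi\in H^r(Y_S)$. Likewise, an element of $H^q(N_S)$ is dual to a relative cycle in $Y_{S^c}$, given by a class $\eta\in H^r(Y_{S^c})$.

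The submanifolds $\partial Y_S$ and $\partial Y_{S^c}$ of $V$ meet exactly along $X$. They do so transversely: by \eqref{eq:collar}, near $X$ they are $X\times\R^{s-1}\times0$ and $X\times0\times\R^{n-s-1}$ inside $X\times\R^{s-1}\times\R^{n-s-1}$. So the evaluation of the second element on the first is $\pm x\cdot y$, where $x$ and $y$ are dual to $\xi|_X$ and $\eta|_X$. As $\xi|_X$ extends to $Y_i$ for all $i\in S$, we have $x\in L_S$, and similarly $y\in L_{S^c}$. Therefore $K\subset pH_q(N_S)$, and $b_q+e_S=\dim\big(H_q(W)\otimes\Z/p\big)\leq b_q+t_q$.
\end{proof}

\section{Multisections of index at least two}
\label{sec:high}

In this section $r\geq2$. We show that every reducing pair comes from a stabilization. This is a homological counterpart of the destabilization criterion \cite[Proposition~2.2]{Mou}. The proof is an induction on the strata, so we first give them a name.

A {\em block} on the index set $[n]$, $n\geq1$, is a handlebody $Y_{[n]}$ of index $r$ and dimension $2r+n$, with a multisection of index $r$ of its boundary if $n\geq2$. Its strata are the $Y_T$ for $T\subset[n]$. The notation of Section~\ref{sec:defs} applies to blocks, and so does the model \eqref{eq:collar}, without the condition $\min t_i=0$. For $S\neq\emptyset$, the stratum $Y_S$ of a multisection or of a block is a block on $S$. Maps between these objects are required to respect the strata.

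Note that a homeomorphism of $X$ which is concordant to the identity extends to the whole block. Indeed, the concordance extends stratum by stratum, because $Y_T\times[0,1]$ is a collar on $(Y_T\times0)\cup(\partial Y_T\times[0,1])$.

Let $\Delta_T$ be the simplex with vertex set $T$. Let $A_S$ be the join $S^r*\Delta_S$, with strata $A_T$ for $T\subset S$. It is the union of two {\em corners}, a corner being a copy of $D^r\times[0,1]^S$ with strata $D^r\times[0,1]^T$. For $\emptyset\neq S\subsetneq[n]$, the ball
$$E_S=A_S\times A_{S^c},\qquad\text{with strata }A_{T\cap S}\times A_{T\setminus S},$$
is a block with center $S^r\times S^r$. Its boundary is a genus--$1$ multisection of a sphere. A {\em stabilization} of a block, or of a multisection, is a connected sum with some $E_S$, or with some $\partial E_S$, performed around points of the centers. In index $1$, these are the stabilizations of \cite{BCGM}.

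For a handlebody $H$ of index $r$ and dimension $2r+1$, the {\em product block} $P(H)$ has strata
$$(H\times\Delta_T)\cup(\partial H\times C\Delta_T),$$
where $C$ denotes the cone, with $C\Delta_\emptyset$ a point.

\begin{lemma}\label{lem:product}
A block with no reducing pair is a product block.
\end{lemma}

\begin{proof}
We may assume $n\geq2$. Let $b$ be the rank of $H_r(Y_{[n]})$. The boundary of the block has $\gamma_r=b$, so $g=b$ by Proposition~\ref{prop:count}. For $|T|\geq2$ and $j\in T$, both maps $H_r(Y_{T\setminus\{j\}})\to H_r(\partial Y_T)\to H_r(Y_T)$ are onto, the first by \eqref{eq:rel}. Since each $H_r(Y_i)$ has rank $g=b$, all the inclusions between the $Y_T$, $T\neq\emptyset$, are homotopy equivalences.

Let $Y_T^\circ$ be obtained from $Y_T$ by removing the interior of a product neighborhood $X\times C\Delta_T$ of the center, and let $H=Y_1^\circ$. We construct compatible homeomorphisms $Y^\circ_T\cong H\times\Delta_T$ which are the identity on $X\times\Delta_T$. We treat $T$ and $T'=T\cup\{1\}$ together, for non-empty $T\not\ni1$ of increasing size.

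At this step, the homeomorphism is already defined on the union $R$ of $X\times\Delta_{T'}$ and of the $Y^\circ_{T'\setminus\{i\}}$, $i\in T$. This union deformation retracts to $H$, and the rest of $\partial Y^\circ_{T'}$ is $Y_T^\circ$. So $Y^\circ_{T'}$ is a simply connected $h$--cobordism from $R$ to $Y_T^\circ$, relative to their common boundary, of dimension at least $6$. Hence it is a collar on $R$. The same holds for $H\times\Delta_{T'}$, so the homeomorphism extends, and it takes $Y_T^\circ$ to $H\times\Delta_T$.
\end{proof}

When $r=2$, the center is a $4$--manifold and we need a substitute for the Whitney trick. The boundary of a $5$--dimensional handlebody of index $2$ is a connected sum of $S^2$--bundles over $S^2$. We use two classical theorems about such $4$--manifolds:
\begin{itemize}
\item any isometry between their intersection forms is induced by a homeomorphism (Wall \cite{Wall4}; in rank at most $2$ this is elementary),
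\item an orientation-preserving self-homeomorphism which acts trivially on homology is concordant to the identity (Kreck \cite{Kreck}, see also Quinn \cite{Quinn}).
\end{itemize}
Let $H$ be such a handlebody, and let $x,y\in H_2(\partial H)$. We say that a decomposition $H=(D^3\times S^2)\natural H'$ is {\em adapted} to $(x,y)$ if $H'$ is a handlebody of index $2$, $x=[\partial D^3\times *]$ and $y=[*\times S^2]$.

\begin{lemma}\label{lem:four}
If $x$ vanishes in $H_2(H)$, $x\cdot y=1$ and $y\cdot y=0$, then $H$ has a decomposition adapted to $(x,y)$.
\end{lemma}

\begin{proof}
The Lagrangian $L$ of $H$ is the sum of $\Z x$ and of a Lagrangian of $\langle x,y\rangle^\perp$. A unimodular symmetric form with a Lagrangian is an orthogonal sum of such objects of rank $2$, so it is realized by a boundary sum of $D^3$--bundles over $S^2$. We thus get a handlebody $H_1=(D^3\times S^2)\natural H'$ and an isometry from $H_2(\partial H_1)$ to $H_2(\partial H)$, which matches the Lagrangians and sends the two spheres to $x$ and $y$. By Wall's theorem, it is induced by a homeomorphism $f$.

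The simply connected $5$--manifold $H_1\cup_fH$ has free second homology group $H_2(\partial H)/L$. By \cite{Barden}, it is a connected sum of $S^3$--bundles over $S^2$, so it bounds a handlebody of index $2$. This handlebody is an $h$--cobordism from $H_1$ to $H$, relative to the boundary. Hence $f$ extends to a homeomorphism $H_1\to H$.
\end{proof}

A {\em meridian} of a block $Y_S$ is an embedding of $A_S\times D^r$ for which the preimage of each $Y_T$ is $A_T\times D^r$. It {\em represents} the class of the sphere $A_\emptyset\times0$ in $\Lambda$.

\begin{proposition}\label{prop:split}
\begin{enumerate}
\item If a multisection or a block on $[n]$ has a reducing pair $(x,y)$, then it is a stabilization, and $\langle x,y\rangle$ is the part of $\Lambda$ which comes from the genus--$1$ summand.
\item In a block on $[n]$, every primitive $x\in L_{[n]}$ is represented by a meridian. If $r=2$ and if $y\in\Lambda$ satisfies $x\cdot y=1$ and $y\cdot y=0$, we can further require that, for each $i$, the disk $A_{\{i\}}\times0$ is the disk $D^3\times*$ of a decomposition of $Y_i$ adapted to $(x,y)$.
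\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $n$. We prove (1) from statement (2) for smaller index sets, then (2) from (1). For $n=1$, statement (1) is empty.

(1) Let $S$ be the type of $(x,y)$. Apply (2) to $x$ in the block $Y_S$, and to $y$ in the block $Y_{S^c}$. When $r=2$, use the refined statement, for $(x,y)$ and $(y,x)$ respectively. We get two meridians, which can meet only in $Y_S\cap Y_{S^c}=X$.

We claim that we can arrange their traces $S^r\times D^r$ and $D^r\times S^r$ on $X$ to form a standard plumbing, with a single intersection $D^r\times D^r$. For $r\geq3$, the Whitney trick achieves this by an isotopy of the first trace. For $r=2$, we have two decompositions
$$X=(S^2\times S^2)\sharp\partial H'=(S^2\times S^2)\sharp\partial H'',$$
and in both the factors of $S^2\times S^2$ represent $x$ and $y$. By Wall's theorem, some homeomorphism $\partial H'\to\partial H''$ induces the identity of $\langle x,y\rangle^\perp$. Its sum with the identity of $S^2\times S^2$ is a homeomorphism of $X$ which moves the first trace to the required position. It acts trivially on homology, so it is concordant to the identity. In both cases the homeomorphism of $X$ extends to the block $Y_S$, and we replace the first meridian with its image. This proves the claim.

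Now pass to the model \eqref{eq:collar}. The plumbing disks define corners $\beta=D^r\times[0,\frac12]^S$ in $\widehat A_S$ and $\beta'=D^r\times[0,\frac12]^{S^c}$ in $\widehat A_{S^c}$. The points $(z,t)$ such that $z$ is in the first meridian and $t_j\leq\frac12$ for $j\in S^c$ form a copy of $\widehat A_S\times\beta'$. The second meridian gives in the same way a copy of $\beta\times\widehat A_{S^c}$, and the two copies meet in $\beta\times\beta'$. For a closed multisection, all these sets are understood to be restricted to $\min t_i=0$.

Their union is therefore a copy of
$$(\widehat A_S\times\beta')\cup(\beta\times\widehat A_{S^c})\subset\widehat E_S .$$
The closure of the complement of this set in $\widehat E_S$ is a product of two corners, so it is a standard neighborhood of a point of the center. We have thus split off $E_S$, or $\partial E_S$, as a connected summand.

We check that the strata $Y_T'$, $T\neq\emptyset$, of the other summand are handlebodies of index $r$. Each $Y'_T$ is a boundary summand of $Y_T$. So it is simply connected, with simply connected boundary, and its reduced homology is free and concentrated in degree $r$. In dimension at least $6$, Smale's theorem on minimal handle decompositions \cite{Smale} concludes. The remaining case is $r=2$ and $T=\{i\}$. Then $Y_i'$ is obtained from $Y_i$ by cutting along the disk $A_{\{i\}}\times0$, and removing a collar on a ball of the boundary. It is homeomorphic to the handlebody $H'$ of an adapted decomposition.

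(2) By (1), we can split off genus--$1$ summands until no reducing pair is left. The class $x$ is orthogonal to every $L_i$, so it stays in the remaining block. If $y$ is given, we replace each reducing pair $(x',y')$ with $\big(x'-(x'\cdot y)x,\ y'-(y'\cdot y)x\big)$ before using it. This is a reducing pair of the same type which is orthogonal to $y$, so $y$ also stays in the remaining block.

By Lemma~\ref{lem:product}, we end with a product block $P(H)$. After handle slides, $x$ is the boundary of the cocore $D$ of a handle of $H$. If $y$ is given, we choose $D$ by Lemma~\ref{lem:four}. The subsets $(D\times\Delta_T)\cup(\partial D\times C\Delta_T)$ form a copy of $A_{[n]}$, and the product structure of the handle thickens it to a meridian. We may assume that the connected sums are performed away from it.
\end{proof}

\begin{theorem}\label{th:main}
Let $r\geq2$ and let $W$ be a closed $(r-1)$--connected manifold of dimension $d>2r$. The minimal genus of a multisection of index $r$ of $W$ is $\gamma_r(W)$. Moreover, every multisection of index $r$ of $W$ is obtained by stabilizations from one of genus $\gamma_r(W)$.
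\end{theorem}

\begin{proof}
By Proposition~\ref{prop:split}, any multisection can be destabilized until it has no reducing pair. By Proposition~\ref{prop:count}, its genus is then $\gamma_r(W)$, which is the least possible value. It remains to find one multisection of index $r$.

Sadykov's theorem \cite{Sadykov} reads as follows. Let $0\leq a_1\leq\dots\leq a_n$ be integers such that $a_{\lambda_1}+\dots+a_{\lambda_q}\geq d-n+1$ for every partition $n=\lambda_1+\dots+\lambda_q$. Then every closed $d$--manifold has a filling with $n$ pieces in which each non-empty $W_I$ has a handle decomposition with indices at most $a_{|I|}$. We apply it with $n=d-2r+1$ and $(a_i)=(r,\dots,r,2r)$.

For $I\neq[n]$, the stratum $W_I$ is then obtained from its boundary by attaching cells of dimension greater than $r$. So $W$, the $W_I$ and the $\partial W_I$ are all obtained from $X$ by attaching such cells. Since $W$ is non-empty and $(r-1)$--connected, so are $X$, the $W_I$ and the $\partial W_I$. The reduced homology of $W_I$ is thus free and concentrated in degree $r$. If $\dim W_I\geq6$, Smale's theorem shows that $W_I$ is a handlebody of index $r$.

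If $r=2$, the $5$--dimensional strata may still have $1$--handles. A connected sum with $\partial E_S$ adds a trivial $2$--handle to each of them. Their boundaries are simply connected $4$--manifolds, where all circles are isotopic. So, after enough such sums, the new $2$--handles cancel all the $1$--handles.
\end{proof}

\begin{corollary}\label{cor:finite}
\begin{enumerate}
\item Every multisection of index $r\geq2$ of a sphere is obtained by stabilizations from the standard one of genus $0$.
\item Fix $d\geq5$ and $b\geq0$. There is a finite list of blocks such that every closed simply connected $d$--manifold whose homology is generated by $b$ elements is obtained by gluing $d-3$ blocks of the list along their strata.
\end{enumerate}
\end{corollary}

\begin{proof}
Any two multisections of genus $0$ are homeomorphic, by coning over the strata. This gives (1). For (2), the theorem provides multisections of index $2$ and bounded genus. By Proposition~\ref{prop:split} and Lemma~\ref{lem:product}, their pieces are stabilizations of product blocks. Finally, there are at most two $5$--dimensional handlebodies of index $2$ with a given number of handles.
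\end{proof}

\section{Multisecting twisted doubles}
\label{sec:doubles}

From now on, multisections have index $1$. Their center is a surface $\Sigma$, and a {\em diagram} is the list of the $3$--dimensional handlebodies bounded by $\Sigma$. We recall from \cite[Theorem~3.2]{BCGM} and its proof that a multisection is built from its diagram by gluing the strata in increasing dimension, each in a unique way. A homeomorphism of $\Sigma$ which extends to all the handlebodies of the diagram extends to the multisected manifold. We call {\em symmetry} an orientation-preserving homeomorphism which preserves each stratum.

We define a family of diagrams, similar to those of spun manifolds \cite{Dissler}. Fix $k\in\{2,3\}$ and $b\geq1$. Let $F$ be a boundary sum of $b$ punctured tori, with dual curves $\alpha_l,\beta_l$ on the $l$-th torus. The closed-up surface bounds a handlebody $U$ with meridians $\alpha_l$, and a handlebody $U'$ with meridians $\beta_l$. In the {\em untwisted} case, set $U''=U'$. In the {\em twisted} case, used only for $k=2$, let $U''$ have meridians $\alpha_1+\beta_1,\beta_2,\dots,\beta_b$.

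Let $\Sigma$ be a sphere with $k$ holes along its equator, filled with copies $F_1,\dots,F_k$ of $F$, each the mirror image of the previous one. It has genus $kb$, and it bounds the handlebodies
\begin{align*}
H_0&=U'\natural U\natural\dots\natural U,& H_k&=U\natural\dots\natural U\natural U'',\\
H_i&=U\natural\dots\natural\big(F\times[0,1]\big)\natural\dots\natural U\quad(0<i<k),& H_*&=U\natural\dots\natural U .
\end{align*}
In $H_i$, the product $F\times[0,1]$ joins $F_i$ to $F_{i+1}$. This system is a connected sum of $b$ systems with $b=1$. Indeed, take an arc which separates a torus from the rest of $F$. Its $k$ copies, joined along the equator, form a curve which bounds a disk in all the handlebodies.

In the untwisted case with $b=1$, there is a more symmetric description. Let $P$ be a sphere with holes numbered $0,\dots,k$, and let $m_i$ be the boundary of the $i$-th hole. Then $H_*=P\times[0,1]$. The copy of $\alpha_1$ on $F_j$ is the double of an arc from hole $j-1$ to hole $j$, and the copy of $\beta_1$ surrounds the holes $0,\dots,j-1$. The meridians of $H_i$ are $m_i$ and the doubles of the arcs between the other holes. So $(H_0,\dots,H_k)$ is the diagram of $S^2\times S^k$ obtained in \cite[Section~3]{Mou}.

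\begin{lemma}\label{lem:cap}
The list $(H_0,\dots,H_k)$ is the diagram of a multisected $(k+2)$--manifold $V$. This manifold bounds a manifold $N\simeq\vee_bS^2$, which is a union of handlebodies $Y_{*T}$ indexed by the subsets $T\subsetneq\{0,\dots,k\}$. Here $Y_{*\emptyset}=H_*$, and otherwise $\partial Y_{*T}$ has diagram $\big(H_*,(H_i)_{i\in T}\big)$. For $|T|\geq2$, $Y_{*T}$ is a collar on the stratum $Y_T$ of $V$.
\end{lemma}

\begin{proof}
It is enough to treat $b=1$. We claim that, after omitting one $H_j$, $0\leq j\leq k$, the system is a connected sum of $k$ tori indexed by $i\neq j$, where on the $i$-th torus $H_i$ has one meridian and all the other handlebodies share a dual meridian.

In the untwisted case, choose disjoint arcs in $P$ from hole $j$ to the other holes. The tori are the neighborhoods of $m_i\cup\ell_i$, where the $\ell_i$ are the doubles of these arcs. In the twisted case, nothing changes for $j=2$. The case $j=0$ is symmetric, with $U''$ in the role of $U'$. For $j=1$, the tori are $F_1$ and $F_2$.

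By the claim, all the subdiagrams which omit some $H_j$ represent boundaries of handlebodies. So the gluing procedure of \cite{BCGM} produces $V$ and the strata $Y_{*T}$, and the union $N$ of the latter is a manifold bounded by $V$. For $|T|\geq2$, the claim also splits the pair $(Y_{*T},Y_T)$ as a boundary sum. A torus with $i\in T$ contributes a ball with a ball in its boundary, and the other tori contribute the product of such a pair with a circle. This gives the collar.

Finally, the $Y_{*T}$ are aspherical and all contain $H_*$. So the homotopy type of $N$ is determined by their fundamental groups, as quotients of $\pi_1(H_*)=\pi_1(P)$. In both cases, these are the groups of the aspherical surfaces obtained from $P$ by capping the holes in $T$. The union of these surfaces is $S^2$.
\end{proof}

The next proposition shows that twisting by a symmetry costs no genus. Its last step is a handle trade as in \cite{CMRZ,Sadykov}, and resembles the removal of a sector in \cite{IN}.

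\begin{proposition}\label{prop:double}
For any symmetry $\varphi$ of $V$, the $(k+3)$--manifold $N\cup_\varphi N$ admits a multisection of genus $(k+1)b$.
\end{proposition}

\begin{proof}
Denote by $A_j$ the top-dimensional stratum $Y_{*T}$ of the first copy of $N$, where $T=\{0,\dots,k\}\setminus\{j\}$. Use primes for the second copy, and set $C_j=A_j\cup A_j'$. We consider the filling with the $k+2$ pieces $A_0,A_0',C_1,\dots,C_k$. Its center is $\Sigma$. A stratum contained in $A_0$ or $A_0'$ is a stratum of $V$ or of a copy of $N$. The other strata are the $Y_{*T}\cup_{Y_T}Y'_{*T}$ with $0\in T$. For $|T|\geq2$, they are handlebodies by Lemma~\ref{lem:cap}.

Only the $4$--dimensional stratum $Z=C_1\cap\dots\cap C_k=Y_{*0}\cup_{H_0}Y'_{*0}$ needs to be corrected. Its boundary is $H_*\cup_\Sigma H_*'$. The Heegaard diagram $(H_*,H_0)$ is standard, so $Z$ is obtained from the handlebody $Y'_{*0}$ by attaching $b$ $2$--handles. Their belt circles are the cores of $b$ solid torus summands of $H_*$.

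Push a small finger of each belt circle across $\Sigma$. The circles then meet $H_*$ and $H_*'$ in systems of boundary-parallel arcs. Cut each cocore $D$ along an arc $a$ into two half-disks $D_+$ and $D_-$, adjacent to $H_*$ and $H_*'$ respectively. A neighborhood of $D$ in $\cup_jC_j$ is $D\times D^2\times\Delta$, where the $(k-1)$--simplex $\Delta$ carries its standard decomposition into $k$ pieces. Remove this neighborhood from the $C_j$. Add $D_+\times D^2\times\Delta$ to $A_0$, and $D_-\times D^2\times\Delta$ to $A_0'$. The strata change as follows.
\begin{itemize}
\item $Z$ loses a $2$--handle. The other intersections of the $C_j$ lose a collar on a ball of their boundary.
\item $H_*$ and $H_*'$ are drilled along a boundary-parallel arc, so they remain handlebodies. The other strata contained in just one of $A_0$ and $A_0'$ only change by collars.
\item $\Sigma$ is tubed along $a$. The other strata contained in $A_0\cap A_0'$ gain a $1$--handle along $a$.
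\end{itemize}
After treating the $b$ cocores, we have a multisection of genus $kb+b$.
\end{proof}

We now need symmetries. A homeomorphism of $F$ which fixes $\partial F$ and extends to $U$, $U'$ and $U''$ gives a symmetry, by acting on all the $F_j$ at once.

Take $l\neq m$, with $m\neq1$ in the twisted case, and let $c$ be a band sum of $\alpha_l$ and $\beta_m$. Let $\theta_{lm}$ be the product of the Dehn twists along $\alpha_l$ and $\beta_m$ and of the inverse twist along $c$; this is an eyeglass twist in the sense of \cite{FS}. In $U$, the curve $\alpha_l$ bounds a disk and $\beta_m\cup c$ bounds an annulus, so $\theta_{lm}$ extends to $U$. Exchanging the roles of $\alpha_l$ and $\beta_m$, it extends to $U'$ and $U''$. On homology,
\begin{equation}\label{eq:theta}
\beta_l\mapsto\beta_l\pm\beta_m,\qquad\alpha_m\mapsto\alpha_m\pm\alpha_l,
\end{equation}
and the other basis vectors are fixed.

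To read the action on $H_2(V)$, note that the pieces $V_j$ of $V$ are balls. Hence $H_2(V_1\cup V_2)\cong H_1(V_1\cap V_2)$. This group maps onto $H_2(V)$ by \eqref{eq:rel}, and it has the same rank. So we have natural isomorphisms
\begin{equation}\label{eq:hom}
H_2(V)\cong H_1(U')\oplus H_1(U)\ \text{ if }k=2,\qquad H_2(V)\cong H_1(U)\ \text{ if }k=3 .
\end{equation}

For $k=3$, we also need a symmetry which is invisible in homology. The construction below is suggested by Wu's description of $\pi_3(S^2)$ by commutators \cite{Wu}.

\begin{lemma}\label{lem:rho}
For $k=3$ and $b=1$, the multisection of $S^3\times S^2$ has a symmetry $(x,z)\mapsto(x,\rho(x)z)$, where $\rho$ is a family of homeomorphisms of $S^2$ representing a generator of $\pi_3(SO(3))$.
\end{lemma}

\begin{proof}
In \cite[Section~3]{Mou}, this multisection is built from a decomposition $S^3=B_0\cup\dots\cup B_3$ into balls. The $B_{ij}$ are bigons, the $B_{ijl}$ are arcs, and the total intersection consists of two points $v_0,v_1$. One also fixes disjoint disks $D_i\subset S^2$, with centers $p_i$. The pieces are $\big(B_i\times\overline{S^2\setminus D_i}\big)\cup(B_{i+1}\times D_{i+1})$.

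Let $G_I$ be the group of orientation-preserving homeomorphisms of $S^2$ which preserve $(D_i,p_i)$ for all $i\in I$. It suffices to have $\rho(B_I)\subset G_I$ for all $I$. Recall that $G_\emptyset\simeq SO(3)$, that $G_I\simeq S^1$ for $|I|=1,2$, and that $G_I$ is contractible for $|I|=3$. Pushing $p_0$ identifies $\pi_0(G_{0123})$ with the free group $\pi_1(S^2\setminus\{p_1,p_2,p_3\})$.

Set $\rho(v_0)=\mathrm{id}$, and let $\rho(v_1)$ push $p_0$ along the commutator of the standard loops around $p_1$ and $p_2$. By contractibility, $\rho$ extends over the arcs. The obstruction to extending it over $B_{ij}$ is the image of $\rho(v_1)$ under a homomorphism $\pi_0(G_{0123})\to\pi_1(G_{ij})=\Z$, so it vanishes. Since $\pi_2(G_i)=0$, $\rho$ extends over $S^3$.

It remains to see that $h(x)=\rho(x)p_0$ has Hopf invariant $\pm1$. This map is constant on $B_0$, avoids $p_i$ on $B_i$ for $i>0$, and follows the commutator along $B_{123}$. Write $S^2=\CP^1$, where $p_1,p_2,p_3$ are given by $u=0$, $v=0$ and $u+v=0$. Lift $h$ to a map $\tilde h=(u,v):S^3\to\C^2\setminus0$, normalized by $u+v=1$ on the ball $B_0\cup B_3$. Up to sign, the Hopf invariant is the degree of $\tilde h/|\tilde h|$.

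Consider the arc $Q=\{(\mathrm i\sin s,\mathrm i\cos s)\mid 0\leq s\leq\frac\pi2\}$ in the unit sphere. The image of $B_0\cup B_3$ misses $Q$, that of $B_1$ misses its first endpoint, and that of $B_2$ misses its last endpoint. So the degree is, up to sign, the intersection number of the image of $B_{12}$ with $Q$. This is the degree at $(\mathrm i,\mathrm i)$ of the map $(u/|u|,v/|v|):B_{12}\to S^1\times S^1$. On $\partial B_{12}$, this map is the commutator of two loops which avoid $(\mathrm i,\mathrm i)$ and form a basis of $H_1(S^1\times S^1)$. Such a commutator winds once around this point.
\end{proof}

\section{The genus in dimensions five and six}
\label{sec:low}

\begin{theorem}\label{th:five}
Every closed simply connected $5$--manifold $W$ has multisection genus $3\rk H_2(W)$.
\end{theorem}

\begin{proof}
Since $\gamma_1(W)=3(b_2+t_2)$, Proposition~\ref{prop:count} gives the lower bound. For the upper bound we take $k=2$. The kernel $L$ of $H_2(V)\to H_2(N)$ is a Lagrangian. The manifold $N\cup_\varphi N$ is simply connected, and its second homology is $H_2(V)/(L+\varphi L)$. This is the cokernel of the pairing between $L$ and $\varphi L$. As $H_2(V)$ surjects onto this group, the twisted double is spin if and only if $V$ is.

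First let $b=1$. The twisted manifold $V$ has signature $0$, since it bounds $N$. Its form is odd: by the formula of \cite{GK}, the meridian $\alpha_1+\beta_1$ of the third handlebody gives a class of square $\pm1$. By Meier and Zupan's classification in genus $2$ \cite{MZ}, its trisection is the sum of the genus--$1$ trisections of $\CP^2$ and $\overline{\CP}{}^2$.

In both cases, $H_2(V)$ has exactly two Lagrangians, and a symmetry exchanges them. In the twisted case, use the elliptic involution of one genus--$1$ summand. In the untwisted case, use the map $(z,t)\mapsto(\sigma z,1-t)$ of $\Sigma=\partial(F\times[0,1])$, where $\sigma$ is a reflection exchanging $\alpha_1$ and $\beta_1$. By \eqref{eq:hom}, it exchanges two basis vectors up to sign. So it is not $\pm\mathrm{id}$, and any other isometry of the hyperbolic plane exchanges the Lagrangians. Proposition~\ref{prop:double} thus realizes, in genus $3$:
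\begin{itemize}
\item[(a)] $H_2=\Z$, by a spin and by a non-spin manifold, and $H_2=\Z/2$.
\end{itemize}

Now let $b=2$. By \eqref{eq:theta} and \eqref{eq:hom}, the symmetry $\theta_{12}$ induces an isometry $E$ of $H_2(V)$ such that $(E-1)^2=0$. The image of $E-1$ is spanned by a primitive vector $u$ of the first summand and a primitive vector $f$ of the second. The map $E-1$ is then skew-adjoint, so $u$ and $f$ are isotropic and, up to the sign of $u$,
$$E(v)=v+(v\cdot f)u-(v\cdot u)f .$$
Let $u'$ and $f'$ generate the other Lagrangians of the two summands, with $f\cdot f'=1$ and $u\cdot u'=\varepsilon$. Here $\varepsilon=1$ in the untwisted case and $\varepsilon=2$ in the twisted case. Conjugating by the symmetries found for $b=1$, we also realize $E'(v)=v+(v\cdot f')u'-(v\cdot u')f'$. The same symmetries show that $L_0=\langle u',f'\rangle$ and $L_1=\langle u,f\rangle$ lie in the orbit of $L$.

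We have $E^qL_0=\langle u'-\varepsilon qf,\ f'+qu\rangle$. Its pairing with $L_0$ has cokernel $(\Z/\varepsilon q)^2$. For $\varepsilon=2$, we have $(E')^aEL_0=\langle(1-2a)u'-2f,\ (1-2a)f'+u\rangle$. Its pairing with $L_1$ is diagonal, with entries $2(1-2a)$ and $1-2a$. So we realize, in genus $6$:
\begin{itemize}
\item[(b)] $H_2=(\Z/m)^2$ by a spin manifold, for all $m\geq2$,
\item[(c)] $H_2=(\Z/m)^2$ by a non-spin manifold, for all even $m\geq2$,
\item[(d)] $H_2=\Z/m\oplus\Z/2m$, for all odd $m\geq3$.
\end{itemize}

Barden's classification \cite{Barden} states that $W$ is a connected sum $X_j\sharp M_{m_1}\sharp\dots\sharp M_{m_s}$, where $-1\leq j\leq\infty$, $m_1>1$, and each $m_{i+1}$ is a multiple of $m_i$ or is infinite. The manifolds $M_m$ are spin, with $H_2(M_m)=(\Z/m)^2$ and $H_2(M_\infty)=\Z$. We have $X_0=S^5$. The other $X_j$ are not spin, and $H_2(X_j)$ is $\Z/2$ for $j=-1$, $(\Z/2^j)^2$ for $0<j<\infty$, and $\Z$ for $j=\infty$. The data in (a)--(d) determine the manifolds, so all these summands appear in our list.

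If $H_2(X_j)$ is finite and non-trivial and $m_1$ is odd, we treat $X_j\sharp M_{m_1}$ as a single summand, of type (c) or (d). In all cases, there is now a prime $p$ such that each summand satisfies $\rk H_2=\dim(H_2\otimes\Z/p)$. So the ranks add up to $\rk H_2(W)$, and the connected sum of our quadrisections has genus $3\rk H_2(W)$.
\end{proof}

\begin{corollary}\label{cor:add}
For every $s$, there are $s$ simply connected $5$--manifolds of genus $6$ whose connected sum has genus $6$.
\end{corollary}

\begin{proof}
Take $M_{p_1},\dots,M_{p_s}$ for distinct primes. Their sum has $H_2=(\Z/p_1\cdots p_s)^2$.
\end{proof}

In dimension $6$, the $S^2$--bundles over $S^4$ of \cite{Mou} already form an infinite family of genus $4$. Combining the twist which defines them with the symmetries $\theta_{lm}$ produces all the cubic forms and Pontryagin classes.

\begin{theorem}\label{th:six}
Let $W$ be a closed simply connected spin $6$--manifold with $H^3(W)=0$ and $b_2\geq2$. Then $W$ has multisection genus $4b_2$.
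\end{theorem}

\begin{proof}
The homology of $W$ is torsion-free and $\gamma_1(W)=4b_2$, which gives the lower bound. By Wall's classification \cite{Wall6}, such a manifold is determined by $H^2(W)$, the trilinear cup form $\mu$, and the linear form $p(x)=\langle p_1\cup x,[W]\rangle$. These satisfy
\begin{equation}\label{eq:wall}
\mu(x,x,y)\equiv\mu(x,y,y)\pmod 2,\qquad p(x)\equiv4\mu(x,x,x)\pmod{24}.
\end{equation}
We take $k=3$ and $b=b_2$, so that $V=\sharp_b(S^2\times S^3)$. By Proposition~\ref{prop:double}, it is enough to realize every solution of \eqref{eq:wall} by a twisted double.

Let $\varphi$ be a symmetry acting trivially on $H_2(V)$. Then $N\cup_\varphi N$ is simply connected and spin, with $H^3=0$ and $H^2\cong H^2(V)$. Denote its pair $(\mu,p)$ by $c(\varphi)$. Thicken the mapping torus of $\varphi$, and attach $N\times[0,1]$ along a neighborhood of a fiber. This gives a cobordism from the mapping torus to $N\cup_\varphi N$, over which $H^2(V)$ extends. So $c(\varphi)$ can be computed on the mapping torus. In particular, it is unchanged if $N$ is replaced with $\natural_b(S^2\times D^4)$. Using $V$--bundles over a pair of pants, we also see that $c$ is a homomorphism.

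For $\ell\in H_2(V)$, viewed as a linear form on $H^2(V)$, write $[\ell]=(\ell^{\otimes3},4\ell)$. The symmetry of Lemma~\ref{lem:rho} can be chosen to be the identity over a neighborhood of $v_0$. Apply it to the first summand of $V$, and extend it by the identity. The corresponding twisted double of $\natural_b(S^2\times D^4)$ is the sum of $\CP^3$ and of $b-1$ copies of $S^2\times S^4$. So its invariant is $\pm[e_1]$, where $(e_i)$ is the standard basis of $H_2(V)$.

By \eqref{eq:theta} and \eqref{eq:hom}, the $\theta_{lm}$ generate $SL_b(\Z)$ on $H_2(V)$. This group is transitive on primitive vectors because $b\geq2$. By conjugation, the image of $c$ contains $[\ell]$ for every primitive $\ell$.

These elements generate all the solutions of \eqref{eq:wall}. Indeed, given a solution, subtract multiples of the $[e_i+e_j+e_l]$ to cancel the coefficients $\mu_{ijl}$ with distinct indices. Then use the $[e_i\pm e_j]$ to cancel $\mu_{iij}$ and $\mu_{ijj}$, which have the same parity, and the $[e_i]$ to cancel $\mu_{iii}$. We are left with $\mu=0$ and $p$ divisible by $24$. Finally, for $i\neq j$,
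$$[2e_i+e_j]-3[e_i+e_j]+[e_i-e_j]-6[e_i]+3[e_j]=(0,-24e_i),$$
which concludes the proof.
\end{proof}

The last identity needs two independent classes, and we do not know whether the theorem holds for $b_2=1$. The homotopy complex projective spaces of dimension $6$ are therefore a natural test for the equality $g=\gamma_1$ on simply connected manifolds.

\end{document}
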